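\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Optimal Rates for Estimating the Variance of Large Portfolios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small This paper studies how accurately the variance of the global minimum variance portfolio can be estimated from $n$ observations on $p>n$ assets, when each row of the precision matrix has at most $s$ nonzero off-diagonal entries. The plug-in nodewise regression estimator is known to have relative error $s\sqrt{\log p/n}$. We show that sample splitting reduces this to $n^{-1/2}+s^2\log p/n$ for weakly dependent returns, under a moment condition that cannot be dropped. For Gaussian returns, and $p$ exceeding $n$ by a polynomial factor, we find the minimax rate up to constants outside a logarithmic window around $s=\sqrt n$, and for every $s$ once $p\ge n^{2+\gamma}$. Root-$n$ estimation is possible if and only if $s^2\log p=O(\sqrt n)$. Consistent estimation is possible if and only if $s^2=o(n\log n)$, a range in which the precision matrix itself need not be estimable.}
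\end{abstract}

\section{Introduction}

The variance of the global minimum variance portfolio is the benchmark against which the risk of an estimated portfolio is judged. With $p$ assets it equals $\Phi_G=1/(1_p'\Theta1_p)$, where $\Theta$ is the precision matrix of excess returns. In this paper, we ask how well $\Phi_G$ can be estimated from $n<p$ observations when each row of $\Theta$ has at most $s\ge1$ nonzero off-diagonal entries.

\citet{callot} estimate $\Theta$ by the nodewise regression of \citet{mb} and plug it in. Their main theorem bounds the relative error by $O_p(s\sqrt{\log p/n})$ when this quantity tends to zero. This is also the minimax rate for $\Theta$ in spectral norm \citep{clz}. \citet{cmv} extend the plug-in approach to the residuals of a factor model, and \citet{chlz} obtain consistent estimators of the minimum variance from high-frequency data. We are not aware of a lower bound for $\Phi_G$ in this model.

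Two other lines of work estimate quadratic forms in $\Theta$ directly. The first assumes a sparse portfolio. \citet{fwz} show that a bias-corrected estimator of $\mu'\Theta\mu$ is minimax when $\Theta\mu$ is sparse. Their result does not apply here, because with bounded eigenvalues a fixed fraction of the entries of $\Theta1_p$ must be nonzero. The second line assumes no sparsity and approximates the inverse through moments, following \citet{kv}. When $p$ is proportional to $n$, \citet{hlp} estimate $a'\Theta a$ consistently, and \citet{lu} finds the minimax rate for a linear functional of regression coefficients.

This paper makes three contributions. First, we show that the sample variance of the nodewise portfolio on held-out data estimates $\Phi_G$ at rate $n^{-1/2}+s^2\log p/n$, with a central limit theorem when the first term dominates. We add one moment condition to the assumptions of \citet{callot}, and prove that without it their rate can be improved by at most logarithmic factors. With no added condition, we remove a factor $\sqrt s$ from their rate for the weights.

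Second, we determine the minimax rate for Gaussian returns. Let $n^{1+\gamma}\le p\le\exp(n^{1/11})$ for some fixed $\gamma>0$. For $s$ up to $\sqrt n$ divided by a power of $\log p$, the rate is
\[
\max_{1\le k\le k_0}\Big\{\frac{s^2}{n}\log\Big(1+\frac{p^{1-1/k}}{s^2}\Big)\Big\}^{k/2},\qquad k_0=\Big\lceil\frac{\log p}{\log(p/n)}\Big\rceil .
\]
If $p\ge n^{2+\gamma}$, the rate for every $s$ is $n^{-1/2}+\min\{s^2\log p/n,\ s/\sqrt{n\log n},\ 1\}$.

Finally, we obtain the exact thresholds for root-$n$ estimation and for consistency. The second is $s^2=o(n\log n)$. It is weaker by a factor $\log n\log p$ than the condition $s^2\log p=o(n)$ used for the plug-in estimator.

Section \ref{sec:est} defines the estimators. Section \ref{sec:main} states the results, and Section \ref{sec:conc} concludes. The proofs are in the Appendix.

\section{Nodewise Regression and Sample Splitting}\label{sec:est}

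We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. For a matrix, $\|\cdot\|_1$ is the largest absolute row or column sum. The excess returns $r_1,\dots,r_n\in\mathbb R^p$ have mean $\mu$, sample mean $\bar r$, and covariance matrix $\Sigma=\Theta^{-1}$. Put
\[
u=\frac{1_p}{\sqrt p},\quad A=u'\Theta u,\quad \Phi_G=\frac1{pA},\quad w_u=\frac{\Theta1_p}{1_p'\Theta1_p},\quad
\delta_1=s\sqrt{\frac{\log p}{n}},\quad \delta_0=\frac{s}{\sqrt{n\log n}} .
\]
The positive constants $c$ and $C$ may change from line to line, and all bounds are for large $n$.

\subsection{The Estimators}

Let $\hat\gamma_j$ be the Lasso coefficients, with penalty $\lambda_j$, from regressing the demeaned returns of asset $j$ on all the others. Let $\hat\tau_j^2$ be the mean squared residual plus $\lambda_j\|\hat\gamma_j\|_1$. Row $j$ of the nodewise estimator $\hat\Theta$ has $\hat\tau_j^{-2}$ on the diagonal and $-\hat\tau_j^{-2}\hat\gamma_j'$ off it. The estimated weights are $\hat w_u=\hat\Theta1_p/(1_p'\hat\Theta1_p)$.

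Take the first and the last $m=\lfloor(n-n^{1/3})/2\rfloor$ observations as two blocks. Compute the weights $\hat w_u^{(i)}$ and the sample covariance matrix $\hat\Sigma^{(i)}$ on block $i$. Our estimator of $\Phi_G$ is
\[
\tilde\Phi_G=\tfrac12\big\{\hat w_u^{(1)\prime}\hat\Sigma^{(2)}\hat w_u^{(1)}+\hat w_u^{(2)\prime}\hat\Sigma^{(1)}\hat w_u^{(2)}\big\}.
\]
It rests on a standard identity: whenever $w'1_p=1$,
\begin{equation}\label{eq:excess}
w'\Sigma w=\Phi_G+(w-w_u)'\Sigma(w-w_u).
\end{equation}

\subsection{Comparison with Alternative Approaches}

The use of \eqref{eq:excess} parallels the correction of \citet{fwz} and the cross-fitting of \citet{dml}. Our minimax estimators add higher-order corrections in the manner of \citet{robins} and \citet{kv}. They also use an empirical characteristic function to separate zero from nonzero entries, an idea found in \citet{jincai}. Gains of a factor $\log n$ from polynomial approximation, with lower bounds by moment matching, are due in other problems to \citet{cailow} and \citet{wuyang}. Logarithms of the form $\log(1+p/s^2)$ appear in \citet{cct}.

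The main new difficulty is the lower bound. The two hypotheses must differ in most rows of $\Theta$ at once, and neither need be close to a single Gaussian law. We compare them along a path of priors, integrating by parts in latent labels attached to the assets.

\section{Rates of Convergence in Large Portfolios}\label{sec:main}

\subsection{Assumptions}

Let $\eta_{tj}$ be the error in the population regression of asset $j$ on the others. The constants below do not depend on $n$ or $p$.

\medskip\noindent{\bf Assumption 1.} {\it The returns are strictly stationary and $\beta$-mixing, with $\beta_k\le\exp(-K_1k^{\Xi_1})$.}

\noindent{\bf Assumption 2.} {\it The eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, where $\kappa>1$, and $\|\mu\|_\infty\le C$.}

\noindent{\bf Assumption 3.} {\it For every $j$, $\E\exp(K_2|r_{tj}-\mu_j|^{\Xi_2})\le K_3$ and $\E\exp(K_2|\eta_{tj}|^{\Xi_3})\le K_3$.}

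\noindent{\bf Assumption 4.} {\it $\delta_1\to0$.}

\noindent{\bf Assumption 5.} {\it For some $\zeta>0$, $\sup_{\|v\|=1}\E|v'(r_t-\mu)|^{4+\zeta}\le C$.}

\medskip
Assumptions 1--4 are those of \citet{callot}. Suppose that $\lambda_j$ is a large multiple of $\sqrt{\log p/n}$ and that $\log p$ is below a small power of $n$. These assumptions then give the first-stage bounds
\begin{equation}\label{eq:first}
\max_j\|\hat\Theta_j-\Theta_j\|_1=O_p(\delta_1),\qquad \|\bar r-\mu\|_\infty=O_p(1),
\end{equation}
where $\Theta_j$ is row $j$; see \citet{vdg}, \citet{chang} and \citet{callot}. Theorems \ref{t1}--\ref{t3} take \eqref{eq:first} as given and hold for any estimator that satisfies it. Assumption 5 bounds a moment of portfolio returns, rather than of single assets. It holds for Gaussian returns.

\subsection{Portfolio Variance}

\subsubsection{Global Minimum Variance Portfolio}

Let $z_t=w_u'(r_t-\mu)/\sqrt{\Phi_G}$ and $\sigma_n^2=\Var(n^{-1/2}\sum_tz_t^2)$.

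\begin{theorem}\label{t1}
Under Assumptions 1--5 and \eqref{eq:first},
\[
\frac{\tilde\Phi_G}{\Phi_G}-1=\frac1n\sum_{t=1}^n(z_t^2-1)+O_p(\delta_1^2)+o_p(n^{-1/2})=O_p\Big(\frac1{\sqrt n}+\frac{s^2\log p}{n}\Big).
\]
If also $s^2\log p=o(\sqrt n)$ and $\sigma_n\ge c$, then $\sqrt n(\tilde\Phi_G/\Phi_G-1)/\sigma_n\to N(0,1)$ in distribution.
\end{theorem}

The leading term is the error of an investor who knows $w_u$. Both terms of the rate are of smaller order than the plug-in rate $\delta_1$.

\subsubsection{Markowitz Portfolio}

Let $U=(1_p,\mu)/\sqrt p$, $N=U'\Theta U$ and $\rho=(1,\rho_1)'$, where $\rho_1$ is a bounded target return. The Markowitz weights are $w^*=p^{-1/2}\Theta UN^{-1}\rho$, and their variance is $\Psi_{OPV}=\rho'N^{-1}\rho/p$. On one block, compute $\hat U=(1_p,\bar r)/\sqrt p$ and $\hat Y=\hat\Theta\hat U$. With $\hat\Sigma$ from the other block, form $\hat U'\hat Y+\hat Y'\hat U-\hat Y'\hat\Sigma\hat Y$. Let $\tilde N$ be the average of this matrix over the two choices of block, and put $\tilde\Psi_{OPV}=\rho'\tilde N^{-1}\rho/p$.

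\begin{theorem}\label{t2}
Under Assumptions 1--5 and \eqref{eq:first}, with $\det N\ge c$, we have $\tilde\Psi_{OPV}/\Psi_{OPV}-1=O_p(n^{-1/2}+s^2\log p/n)$.
\end{theorem}

\subsection{Portfolio Weights}

\begin{theorem}\label{t3}
Under Assumptions 1--4 and \eqref{eq:first},
\[
\|\hat w_u-w_u\|_1\le\sqrt p\,\|\hat w_u-w_u\|=O_p(\delta_1),\qquad \hat w_u'\Sigma\hat w_u/\Phi_G-1=O_p(\delta_1^2).
\]
If $\det N\ge c$, the plug-in Markowitz weights also have $\ell_1$ error $O_p(\delta_1)$.
\end{theorem}

The corresponding rate in \citet{callot} is $\sqrt s\,\delta_1$, under the stronger condition $\sqrt s\,\delta_1\to0$.

\subsection{The Minimax Rate}

Let $\G(p,s)$ be the set of symmetric matrices with eigenvalues in $[1/\kappa,\kappa]$ and at most $s$ nonzero off-diagonal entries per row. For independent $N(\mu,\Theta^{-1})$ returns, define
\[
\R=\inf_{\hat\Phi}\ \sup_{\mu,\ \Theta\in\G(p,s)}\E\min\Big\{1,\Big|\frac{\hat\Phi}{\Phi_G}-1\Big|\Big\},\qquad
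\theta_k=\frac{s^2}{n}\log\Big(1+\frac{p^{1-1/k}}{s^2}\Big).
\]
Note that $\theta_1\asymp1/n$. The integer $k_0=\lceil\log p/\log(p/n)\rceil\ge2$ is the least $k$ with $p^{1-1/k}\ge n$. The next theorem is our main result.

\begin{theorem}\label{t4}
Fix $\gamma>0$ and let $n^{1+\gamma}\le p\le\exp(n^{1/11})$. The following hold, with constants that depend only on $\gamma$ and $\kappa$.
\begin{enumerate}
\item[(i)] If $s\le\sqrt n/(\log p)^{(k_0+1)/2}$, then $\R\asymp\max_{1\le k\le k_0}\theta_k^{k/2}$.
\item[(ii)] If $p\ge n^{2+\gamma}$, then for every $s$,
\[
\R\asymp\frac1{\sqrt n}+\min\Big\{\frac{s^2\log p}{n},\ \frac{s}{\sqrt{n\log n}},\ 1\Big\}.
\]
\item[(iii)] For every $s$, $\ c\max_{1\le k\le k_0}\min\{\theta_k,\delta_0,1\}^{k/2}\le\R\le C(\delta_0+n^{-1/4})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
Let $n\le p\le\exp(n^{1/11})$.
\begin{enumerate}
\item[(i)] $\R\to0$ if and only if $\min\{s^2/(n\log n),\ \log(p/n)/\log n\}\to0$.
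\item[(ii)] If $p\ge n^{1+\gamma}$, then $\R=O(n^{-1/2})$ if and only if $s^2\log p=O(\sqrt n)$.
\end{enumerate}
\end{corollary}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The rate of Theorem \ref{t1} is minimax when $p\ge n^{2+\gamma}$ and $s\le\sqrt n/(\log p\sqrt{\log n})$. For larger $s$ the term $\delta_0$ takes over, and Assumption 4 is no longer needed for consistency.
\item When $p<n^2$, slopes alternate with plateaus. For $p\asymp n^{7/4}$ and $s\asymp n^b$, the rates are as follows.
\begin{center}\small
\begin{tabular}{cccccc}\toprule
$b$&$[0,\frac14)$&$[\frac14,\frac7{16})$&$[\frac7{16},\frac{11}{24})$&$[\frac{11}{24},\frac12)$&$>\frac12$\\\midrule
$\R$&$n^{-1/2}$&$s^2\log n/n$&$n^{-1/8}$&$(s^2\log n/n)^{3/2}$&$1$\\\bottomrule
\end{tabular}
\end{center}
\item The theorem leaves one window open: $p\le n^{2+o(1)}$ and $\sqrt n/(\log p)^{(k_0+1)/2}<s=o(\sqrt{n\log n})$. There, part (iii) determines $\R$ only up to a power of $\log n$.
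\item The estimators behind Theorem \ref{t4} use $s$, $\kappa$ and an exhaustive search. We do not claim that they are computationally efficient.
\end{enumerate}

\subsection{The Role of the Moment Condition}

\begin{theorem}\label{t5}
Let $n^{1+\gamma}\le p\le\exp(n^{1/11})$ and $s\ge\log^2p$. In the definition of $\R$, replace the Gaussian laws by all i.i.d.\ laws with $\Theta\in\G(p,s)$ that satisfy Assumption 3 with suitable fixed constants. The minimax risk is then at least $c\min\{\delta_0,1\}$.
\end{theorem}

Under Assumptions 1--4 alone, therefore, no estimator improves on $\delta_1$ by more than a factor of order $\sqrt{\log n\log p}$. The obstacle is a rare shock that moves all assets together.

\section{Conclusion}\label{sec:conc}

We have shown that evaluating the nodewise portfolio on held-out data squares the high-dimensional part of the error in its estimated variance. For Gaussian returns we have found the minimax rate, together with necessary and sufficient conditions for consistency and for root-$n$ estimation. Two questions remain: the exact rate in the window of Remark 3, and whether a polynomial-time estimator can reach the consistency threshold.

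\appendix
\section{Appendix}

\subsection{Proofs of Theorems \ref{t1}--\ref{t3}}

\begin{proof}[Proof of Theorem \ref{t3}]
For every $x$, $\|(\hat\Theta-\Theta)x\|\le\sqrt p\,\|x\|_\infty\max_j\|\hat\Theta_j-\Theta_j\|_1$. Hence $\|\hat\Theta u-\Theta u\|=O_p(\delta_1)$. Since $\sqrt p\,\hat w_u=\hat\Theta u/(u'\hat\Theta u)$ and $A\asymp1$, the first claim follows. The second follows from \eqref{eq:excess} and $\Phi_G\asymp1/p$.

Davydov's covariance inequality gives $\E\|\bar r-\mu\|^2/p=O(1/n)$. Therefore
\begin{equation}\label{eq:U}
\|\hat U-U\|=O_p(n^{-1/2}),\qquad\|\hat Y-\Theta\hat U\|=O_p(\delta_1).
\end{equation}
The eigenvalues of $N$ are bounded away from zero and infinity. So $\sqrt p\,w^*$ is a locally Lipschitz function of $(U,\Theta U)$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
The joint law of the two blocks is within $\beta_{n-2m}=o(1)$, in total variation, of the product of its marginals. We may therefore treat the blocks as independent. By Assumption 5 and Davydov's inequality, for fixed $x$ and $y$,
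\begin{equation}\label{eq:dav}
\E|x'(\hat\Sigma^{(i)}-\Sigma)y|\le Cn^{-1/2}\|x\|\|y\|.
\end{equation}
Put $v=w_u/\sqrt{\Phi_G}$ and $\hat v=\hat w_u^{(1)}/\sqrt{\Phi_G}$. Then $\|v\|=O(1)$, $\|\hat v-v\|=O_p(\delta_1)$, and by \eqref{eq:excess},
\[
\hat v'\hat\Sigma^{(2)}\hat v-1=v'(\hat\Sigma^{(2)}-\Sigma)v+(\hat v-v)'(\hat\Sigma^{(2)}-\Sigma)(\hat v+v)+(\hat v-v)'\Sigma(\hat v-v).
\]
The first term is the block average of $z_t^2-1$, plus $O_p(1/n)$. The second is $O_p(\delta_1n^{-1/2})$, by \eqref{eq:dav} conditionally on block 1. The third is $O_p(\delta_1^2)$. Now average over the two blocks; the omitted observations contribute $O_p(n^{-2/3})$. The limit law follows from the central limit theorem of \citet{ekstrom} for strongly mixing arrays. It applies because $z_t^2$ has uniformly bounded moments of order $2+\zeta/2$ and the mixing coefficients decay faster than any power.

For Theorem \ref{t2}, each matrix averaged in $\tilde N$ equals
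\[
\hat U'\Theta\hat U-(\hat Y-\Theta\hat U)'\Sigma(\hat Y-\Theta\hat U)-\hat Y'(\hat\Sigma-\Sigma)\hat Y.
\]
By \eqref{eq:U} and \eqref{eq:dav}, this is $N+O_p(n^{-1/2}+\delta_1^2)$.
\end{proof}

\subsection{Upper Bounds}

Clipping estimates of $A$ to $[1/\kappa,\kappa]$ shows that $\R$ has the same order as the minimax value of $\E|\hat A-A|$. An orthogonal transformation of the sample gives $n-1$ independent $N(0,\Sigma)$ vectors $x_t$. We split them into a bounded number of groups of size $m\asymp n$. In this subsection $n\le p\le\exp(n^{1/11})$, and
\[
\varrho=\sqrt{s\log p/n},\qquad b_k=p^{-1/2}(p/n)^{k/2}.
\]

\begin{lemma}\label{l:pilot}
Let $s\le\sqrt{n\log n}$. One group yields an estimator $P\in\G(p,s)$ with the following property. With probability at least $1-1/p$, the matrices $\Delta=P-\Theta$ and $R=\Delta\Sigma\Delta$ satisfy
\[
\max_j\|\Delta e_j\|\le C\varrho,\qquad\|\Delta\|_1\le C\delta_1,\qquad\|R\|_F^2/p\le C\varrho^3(1+\delta_1^2).
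\]
\end{lemma}

\begin{proof}
Let $\|X\|_{(s)}$ be the supremum of $|y'Xz|$ over $s$-sparse unit vectors, and put $|y|=\|y\|+\|y\|_1/\sqrt s$. Splitting vectors into blocks of $s$ coordinates, in decreasing order of magnitude, gives $|y'Xz|\le\|X\|_{(s)}|y||z|$ for all $y,z$.

Let $\hat\Sigma=m^{-1}\sum x_tx_t'$ and $\mathcal E=\hat\Sigma-\Sigma$. Apply Bernstein's inequality on a $1/4$-net of the sparse unit vectors, which has at most $(9p)^s$ points. With probability at least $1-1/p$, each of $\mathcal E$, $\Theta\mathcal E$ and $\Theta\mathcal E\Theta$ has $\|\cdot\|_{(s)}\le C_0\varrho$. We work on this event. Let $P$ be any element of $\G(p,s)$ with
\[
\|P\hat\Sigma-I\|_{(s)}\le C_0\varrho,\qquad\|P\hat\Sigma P-P\|_{(s)}\le C_0\varrho,
\]
and let $P=I$ if there is none. On our event, $\Theta$ is such an element.

Put $z=\Delta e_j$. It has at most $3s$ nonzero entries, so $|z|\le3\|z\|$. Since $\|\Delta\hat\Sigma\|_{(s)}\le2C_0\varrho$,
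\[
(1/\kappa-9C_0\varrho)\|z\|^2\le z'\hat\Sigma z=e_j'\Delta\hat\Sigma z\le C\varrho\|z\|.
\]
As $\varrho\to0$, the first two bounds follow. Next, we use the identity
\[
\Delta=(P\hat\Sigma P-P)-(P\hat\Sigma-I)\Delta-\Theta\mathcal E\Theta-\Delta\mathcal E\Theta.
\]
With $y=\Delta z$, it gives $\|y\|^2=y'\Delta z\le C\varrho(|y||z|+|y|^2+|\Delta y||z|)$. Here
\[
|z|\le C\varrho,\qquad|y|\le\|y\|+C\delta_1\varrho,\qquad|\Delta y|\le C\|y\|+C\delta_1^2\varrho.
\]
Absorbing the terms of order $\varrho\|y\|^2$ leaves $\|\Delta^2e_j\|^2\le C\varrho^3(1+\delta_1^2)$. Finally, $0\preceq R\preceq\kappa\Delta^2$ implies $\|R\|_F\le\kappa\|\Delta^2\|_F$.
\end{proof}

The next lemma is used for both the upper and the lower bounds. We write $\|\nu\|$ for the total variation of a signed measure $\nu$.

\begin{lemma}\label{l:nu}
For every odd integer $q\ge1$ and every $\omega>0$, there is an odd signed measure $\nu$ on $[-\omega,\omega]$ such that $\int f\,d\nu=f'(0)$ for all polynomials $f$ of degree at most $q$, and $\|\nu\|\le2q/\omega$, $\int|w|\,d|\nu|\le2$.
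\end{lemma}

\begin{proof}
Bernstein's inequality gives $|f'(0)|\le(2q/\omega)\sup_{[-\omega,\omega]}|f|$ for polynomials of degree at most $2q$. By the Hahn--Banach theorem, a measure $\nu_0$ with $\|\nu_0\|\le2q/\omega$ represents $f'(0)$ on these polynomials. The function $g(w)=\sin(q\arcsin(w/\omega))/(qw/\omega)$ is an even polynomial of degree $q-1$. It satisfies $g(0)=1$ and $|g(w)|\le\min\{1,\omega/(q|w|)\}$. Take $\nu$ to be the odd part of $g\nu_0$.
\end{proof}

\paragraph{Two unbiased matrix estimators.}
Condition on the event of Lemma \ref{l:pilot}; its complement adds $O(1/p)$ to the risk. Let $Q=P-P\Sigma P=-\Delta-R$. Its columns have norm at most $C\varrho$. On a new group, the matrices $Y_t=P-Px_tx_t'P$ have mean $Q$. For $\nu$ as in Lemma \ref{l:nu}, with $\omega^2\le Cm\log p$, define
\[
\hat Q=\frac1m\sum_tY_t,\qquad\hat\Psi_{ja}=\operatorname{Im}\int\prod_{t=1}^m\Big(1+\frac{\mathrm iw\,Y_{t,ja}}m\Big)\nu(dw).
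\]
Then $\Psi=\E\hat\Psi$ has entries $\psi(Q_{ja})$, where $\psi(x)=\operatorname{Im}\int(1+\mathrm iwx/m)^m\nu(dw)$.

Since $\varrho^2\log p\to0$, we have $|1+\mathrm iwx/m|^m\le2$ for $|x|\le C\varrho$. On this range $|\psi(x)|\le2\|\nu\|$ and $|\psi(x)-x|\le2\omega x^2$. Use the first bound where $\Delta_{ja}\ne0$, together with $|R_{ja}|\le1/\omega+\omega R_{ja}^2$ and $1/\omega\le\|\nu\|$. Use the second bound elsewhere. This gives
\begin{equation}\label{eq:bias}
|\Psi_{ja}+R_{ja}|\le3\|\nu\|\,1\{\Delta_{ja}\ne0\}+2\omega R_{ja}^2.
\end{equation}

Call a symmetric array $(\sigma_{ja}^2)$ a \emph{profile} of a random matrix $X$ if $\Var(\sum g_{ja}X_{ja})\le\sum g_{ja}^2\sigma_{ja}^2$ for all real arrays $g$. The covariance matrix $\mathcal C$ of the entries of $Y_t$ has norm at most $2\|P\Sigma P\|^2\le2\kappa^6$. So $\hat Q$ has the constant profile $C/n$. Expanding the product around its mean,
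\[
\hat\Psi_{ja}=\sum_{T\subseteq\{1,\dots,m\}}c_{|T|}(Q_{ja})\prod_{t\in T}(Y_t-Q)_{ja},\qquad
c_l(x)=\operatorname{Im}\int\Big(\frac{\mathrm iw}m\Big)^l\Big(1+\frac{\mathrm iwx}m\Big)^{m-l}\nu(dw).
\]
Different sets $T$ give uncorrelated terms. The $l$th Hadamard power of $\mathcal C$ is a principal submatrix of its $l$th Kronecker power, so its norm is at most $(2\kappa^6)^l$. Hence $\hat\Psi$ has the profile
\begin{equation}\label{eq:prof}
\sum_{l\ge1}\binom ml(2\kappa^6)^lc_l(Q_{ja})^2\le4\|\nu\|^2\exp(2\kappa^6\omega^2/m).
\end{equation}
The left side is a profile of $\hat Q-\hat\Psi$ if $c_l$ is replaced by $\tilde c_l=1\{l=1\}/m-c_l$. Since $\tilde c_l(0)=0$ for $1\le l\le q$,
\begin{equation}\label{eq:ctilde}
|\tilde c_l(x)|\le2\|\nu\|(\omega/m)^l\big(1\{l>q\}+\omega|x|\big).
\end{equation}

Suppose that a centered matrix $X$ has a profile with row sums at most $\bar\sigma$. Then, for fixed unit vectors $x$ and $y$,
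\begin{equation}\label{eq:chain}
\E\|Xx\|^2\le\bar\sigma,\qquad\E(u'Xx)^2\le\bar\sigma/p,\qquad\E(y'Xx)^2\le\max\sigma_{ja}^2 .
\end{equation}
Below, $(\hat Q_i,\hat\Psi_i)$ is computed from the $i$th new group.

\paragraph{(a) Corrections of order $K$.}
Define
\[
\hat A_K=u'Pu+\sum_{l=1}^Ku'\hat Q_1P^{-1}\hat Q_2\cdots P^{-1}\hat Q_lu.
\]
Since $QP^{-1}=I-P\Sigma$, we have $A-\E\hat A_K=u'(I-P\Sigma)^{K+1}\Theta u$. For the variance, write each factor as its mean plus a centered part, and apply \eqref{eq:chain} from right to left. A product with $l\ge1$ centered factors has second moment at most $Cn^{-1}(p/n)^{l-1}=Cb_l^2$. As $I-P\Sigma=-\Delta\Sigma$, for every fixed $K$,
\begin{equation}\label{eq:a}
\R\le C_K(\delta_1^{K+1}+b_K).
\end{equation}
We may also take $P=I/\kappa$, which needs no sparsity. This gives
\begin{equation}\label{eq:dense}
\R\le C(1-\kappa^{-2})^{K+1}+C_Kb_K.
\end{equation}

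\paragraph{(b) The bound $\delta_0+n^{-1/4}$.}
We may assume $\delta_0\le1$. Take $q=1$ and $\omega^2=m\log m/(4\kappa^6)$, and use the estimator $\hat A_1-u'\hat\Psi_1u$. By \eqref{eq:prof}, its variance is $O(n^{-1/2})$. Its bias is $-u'(R+\Psi)u$. By \eqref{eq:bias} and Lemma \ref{l:pilot}, the absolute bias is at most
\[
\frac{Cs}\omega+C\omega\varrho^3(1+\delta_1^2)\le\frac{Cs}{\omega}\Big\{1+\frac{(\log n)^{9/4}(\log p)^{5/2}}{n^{1/4}}\Big\}\le C\delta_0 .
\]
Therefore
\begin{equation}\label{eq:b}
\R\le C(\delta_0+n^{-1/4}).
\end{equation}

\paragraph{(c) The upper bound in Theorem \ref{t4}(i).}
Let $k$ be the least integer for which $L=p^{1-1/k}/s^2$ exceeds one. Then $2\le k\le k_0$ and $\theta_{k-1}^{(k-1)/2}\asymp b_{k-1}$. If $L^{2k}>p/n$, then $\theta_k\asymp\delta_1^2$, and \eqref{eq:a} with $K=k-1$ gives the claim.

Suppose instead that $L^{2k}\le p/n$. Let $q$ be the least odd integer with $q\ge k\log L$, and let $\omega^2=qm/(2e^3\kappa^6)$. Use the estimator
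\[
\hat A_k-u'\hat\Psi_1P^{-1}\hat\Psi_2\cdots P^{-1}\hat\Psi_ku .
\]
We have $\|\nu\|\le C\sqrt{q/n}$, $\|R\|\le C\delta_1^2$ and $\|Re_j\|\le C\delta_1\varrho$. Summing \eqref{eq:bias} along rows and using the bound on $s$,
\[
\|\Psi\|\le C\delta_1^2+Cs\sqrt{q/n}\,(1+\delta_1^2\log p)\le C\sqrt{\theta_k}.
\]
The bound on $s$ also gives $\delta_1^{k+1}\le(s^2/n)^{k/2}$. So the bias is $O(\theta_k^{k/2})$.

By \eqref{eq:prof} and \eqref{eq:ctilde}, $\hat Q-\hat\Psi$ has a profile that is at most
\[
C\min\{e^q/n,\ e^{-q}/n+e^qQ_{ja}^2\}.
\]
Here $e^q\asymp L^k$ and $L^{2k}s\log p\le p$, so its row sums are at most $CL^{-k}p/n$. Our estimator is $\hat A_{k-1}$ plus signed products of $k$ factors. Each factor is $\hat Q_i$ or $\hat Q_i-\hat\Psi_i$, and at least one is of the second kind. Split each factor into its mean and its centered part, and apply \eqref{eq:chain}.
\begin{itemize}
\item A product of $k$ centered parts has second moment at most $CL^{-k}b_k^2=C(s^2/n)^k$.
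\item Any other random product has second moment at most $CL^kb_{k-1}^2=CL^{2k}(n/p)(s^2/n)^k\le C(s^2/n)^k$.
\end{itemize}
Since $s^2/n\le C\theta_k$, the risk is $O(b_{k-1}+\theta_k^{k/2})$, as required.

\subsection{Tools for the Lower Bounds}

From now on $\mu=0$ and $n^{1+\gamma}\le p\le\exp(n^{1/11})$. We use the method of two fuzzy hypotheses \citep[Section 2.7.4]{tsy} in the following form. Suppose that two priors give probability $1-o(1)$ to $\G(p,s)$, and that $A=a_i+o_p(|a_1-a_0|)$ under prior $i$. Suppose also that the average power of every test differs by at most $1/2$ between them. Then $\R\ge c|a_1-a_0|$.

Fix a test $0\le F\le1$ and put $c_0=\min\{10^{-2},1-1/\kappa\}$. For symmetric $\Omega$ and $Z$ with $\|\Omega-I\|_1\le3c_0$ and $\|Z\|_1\le c_0$, let $G(\Omega,Z)$ be the power of $F$ under the covariance matrix
\[
\Sigma(\Omega,Z)=\Omega^{-1}+\Omega^{-1}Z\Omega^{-1}.
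\]
In particular, $G(\Theta,0)$ is the power at the precision matrix $\Theta$. Write $E_{ja}=e_je_a'+e_ae_j'$.

\paragraph{Poisson matrices.}
A Poisson process of points $(j,a,w)\in\{1,\dots,p\}^2\times\mathbb R$, with finite intensity $\Lambda$, defines the matrix $W=\sum wE_{ja}$. For bounded $f$, let $\nabla_xf$ be the change in $f$ when the point $x$ is added. We use two standard formulas \citep[Chapters 18--19]{lp}:
\begin{equation}\label{eq:poi}
\frac d{dt}\E f=\int\E\nabla_xf\,\dot\Lambda_t(dx),\qquad\Var f\le\int\E(\nabla_xf)^2\Lambda(dx).
\end{equation}
The first concerns intensities that vary smoothly with a parameter $t$.

We always have $s\ge\log^2p$, and we add at most two such matrices. Each process has $|w|\le C\sqrt{\log p/n}$. Its points that involve a given index have expected number at most $s/12$, and expected total $|w|$ at most $c_0/20$. By Chernoff's bound, the sum $W$ has at most $s$ nonzero entries per row and $\|W\|_1\le c_0/2$, except on an event whose probability is below every power of $1/p$. Outside that event, $I+W\in\G(p,s)$.

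We multiply all functions of $W$ by $1\{\|W\|_1\le c_0\}$, so that they are defined everywhere. Outside the exceptional event, adding a bounded number of points does not affect this indicator. On it, every expression below is bounded by a fixed power of $p$. The event therefore contributes $O(1/p)$, and we do not mention it again.

\paragraph{A graph expansion.}
Take $v$ formal indices $\mathbf j$ and $\ell$ pairs $\pi_1,\dots,\pi_\ell$ of them, with every index in some pair. Perturb $\Omega$ by $X=\sum w_lE_{\pi_l}$ and $Z$ by $Y=\sum z_lE_{\pi_l}$. Let $S$ be the resulting change in $\Sigma=\Sigma(\Omega,Z)$. Take a second copy of the indices and variables, marked by bars. The inner product of the two likelihood ratios is the Gaussian integral (compare \citealp{caizhou})
\[
\mathcal K=\det(I-\Sigma^{-1}S\Sigma^{-1}\bar S)^{-n/2}=\exp\Big\{\frac n2\sum_{i\ge1}\frac1i\tr(\Sigma^{-1}S\Sigma^{-1}\bar S)^i\Big\}.
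\]
Let $\mathcal L$ be a linear combination of evaluations and derivatives in $(w,z)$, and let $|g(\mathbf j)|\le1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big|\sum_{\mathbf j}g(\mathbf j)\,\mathcal LG\Big|^2\le\sum_{\mathbf j,\bar{\mathbf j}}|\mathcal L\bar{\mathcal L}\mathcal K|.
\end{equation}

By the Neumann series, $S$ is a signed sum of \emph{strings} $\Pi_0X_1\Pi_1\cdots X_i\Pi_i$. Each \emph{letter} $X_l$ is $X$ or $Y$, and a string contains at most one $Y$. Each $\Pi_l$ is $\Omega^{-1}$ or $\Omega^{-1}Z\Omega^{-1}$. There are $2i+2\le4^i$ strings with $i$ letters.

Expand every letter into its rank-one parts. Then $\mathcal K$ becomes a sum of \emph{terms}. Each term is a coefficient, times a monomial in $(w,z,\bar w,\bar z)$, times a product of matrix entries, one entry per letter. Draw each entry as a \emph{link} between the two formal indices that it carries. A link is \emph{internal} if it joins two letters of one string. Every other link joins an unbarred index to a barred one. The degree of an index is the total exponent of the pairs that contain it, a pair $(j,j)$ counting twice. Call an index \emph{isolated} if it forms a connected component by itself. All its links are then loops, so its degree is even.

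Every link is an entry of a matrix with $\|\cdot\|_1\le2$. Summing along a spanning forest shows that the absolute product of the links, summed over all values of the indices, is at most
\begin{equation}\label{eq:forest}
p^{\#\text{components}}\ 2^{\#\text{letters}}.
\end{equation}
The \emph{weight} of a term is $2^{\#\text{letters}}$ times the absolute value of its coefficient and monomial. Put $x=16\sum(|w_l|+|z_l|)$, and define $\bar x$ likewise. The strings with $i$ letters have total weight at most $x^i$. So the weights are dominated, degree by degree, by the power series
\begin{equation}\label{eq:maj}
\Big\{1-\frac{x}{1-\phi x}\cdot\frac{\bar x}{1-\phi\bar x}\Big\}^{-n/2}
\end{equation}
at $\phi=1$, where the power of $\phi$ counts the internal links. If $\phi\ge1$ and $\phi x,\phi\bar x\le1/4$, the series is at most $e^{nx\bar x}$.

\paragraph{Hiding a dense perturbation.}
Take $\nu$ from Lemma \ref{l:nu} with $\omega=\sqrt{\log n/n}/44$ and with $q$ the least odd integer above $2\log n$. Then $\|\nu\|\le C\sqrt{n\log n}$. Let $h$ satisfy $ph\le c\min\{\delta_0,1\}$ for a small constant $c$. For symmetric $H$ with $|H_{ja}|\le h$, let $W_H$ be the Poisson matrix with intensity $\frac12(h|\nu|+H_{ja}\nu)$ at the pair $(j,a)$. It meets the conditions above, and $\E W_H=H$. We write $W_0$ for the case $H=0$.

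\begin{lemma}\label{l:hide}
Let $W^1$ be zero or an independent Poisson matrix as above. Uniformly in $F$ and $H$,
\[
\E G(I+W^1+W_H,0)-\E G(I+W^1+W_0+H,0)=o(1).
\]
\end{lemma}

\begin{proof}
Put $\Omega_t=I+W^1+W_{tH}+(1-t)H$. By \eqref{eq:poi}, the derivative of $\E G(\Omega_t,0)$ is $\frac12\E\sum_{j,a}H_{ja}\mathcal LG$. Here $\mathcal Lf=\int f\,d\nu-f'(0)$ acts on $w\mapsto G(\Omega_t+wE_{ja},0)$. The operator $\mathcal L$ annihilates $w^i$ unless $i$ is odd and $i>q$, and in that case $|\mathcal Lw^i|\le\|\nu\|\omega^i$.

In every surviving term of $\mathcal K$, all four indices have odd degree. None is isolated, so there are at most two components. Take $x=\bar x=16\omega$ and evaluate \eqref{eq:maj} at $(ex,ex)$. This shows that the terms of degree above $q$ on both sides have total weight at most $e^{-2q}e^{ne^2x^2}\le n^{-3}$. By \eqref{eq:cs} and \eqref{eq:forest}, the squared derivative is at most $h^2p^2\|\nu\|^2n^{-3}=o(1)$.
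\end{proof}

\paragraph{A bound for higher derivatives.}
Let $\epsilon^2\le C\log p/n$. Write $\partial^\Omega_{ja}$ and $\partial^Z_{ja}$ for the derivatives in the direction $E_{ja}$. Define
\[
\mathsf D_{ja}f=\frac{f(\Omega+\epsilon E_{ja})-f(\Omega-\epsilon E_{ja})}{2\epsilon},\qquad\cO_{ja}=\partial^Z_{ja}+\partial^\Omega_{ja}-\mathsf D_{ja}.
\]

\begin{lemma}\label{l:O}
Let $\ell$ be bounded and $|g|\le1$. If $p\le n^2$, then
\[
\Big|\sum_{\mathbf j}g(\mathbf j)\,\cO_{\pi_1}\cdots\cO_{\pi_\ell}G\Big|\le C\epsilon^{-\ell}p^{v/2}e^{Cn\epsilon^2}.
\]
For the two pairs $(j_0,j_1)$ and $(j_1,j_2)$, the bound holds for all $p$ if $Cp^2n\epsilon^2$ is added.
\end{lemma}

\begin{proof}
The operator $\cO_{\pi_l}$ sends $z_l$ to $1$, sends $w_l^i$ to $-\epsilon^{i-1}$ for odd $i\ge3$, and annihilates every other monomial in $(w_l,z_l)$. So in \eqref{eq:cs} each surviving term contributes at most $\epsilon^{-2\ell}p^{\#\text{components}}$ times its weight at $|w_l|=|z_l|=\epsilon$. In particular, $x=\bar x=32\ell\epsilon$.

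A loop is an internal link. A string has at most one $Y$, so one of the two letters joined by a loop carries some $w_l$, whose exponent is at least three. An isolated index thus has degree at least three, and hence at least four. It therefore carries at least two internal links.

Consider the terms with $i$ isolated indices. They have at most $i+(2v-i)/2=v+i/2$ components. Taking $\phi=1/(4x)$ in \eqref{eq:maj} shows that their total weight is at most $(4x)^{2i}e^{nx^2}$. The right side of \eqref{eq:cs} is therefore at most
\[
C\epsilon^{-2\ell}p^ve^{Cn\epsilon^2}\sum_{i=0}^{2v}(\sqrt p\,\epsilon^2)^i .
\]
If $p\le n^2$, then $\sqrt p\,\epsilon^2\le n\epsilon^2$, and the first claim follows.

For the second claim, note that $j_0,j_2,\bar j_0,\bar j_2$ have odd degree. So there are at most three components unless both $j_1$ and $\bar j_1$ are isolated, in which case there are at most four. In that case the loops pair off the letters within each string. Every string then has even length, and each side has at least four letters. These weights are dominated by the part of \eqref{eq:maj} of degree at least two in each argument, evaluated at $(x^2,x^2)$. The whole series is at most $e$ at $(n^{-1/2},n^{-1/2})$, and $x^2\le n^{-1/2}$. So this part is at most $en^2x^8$, and it contributes at most $Cp^4n^2\epsilon^4$ to \eqref{eq:cs}.
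\end{proof}

\subsection{The Lower Bound in Theorem \ref{t4}(iii)}

\paragraph{The case $k=1$.}
Compare $\Sigma=I$ with $\Sigma=I+\epsilon\mathcal M$. Here $\epsilon=c/\sqrt n$, and $\mathcal M$ is the adjacency matrix of a uniformly random perfect matching between two fixed disjoint sets of $\lfloor p/2\rfloor$ assets. The precision matrix lies in $\G(p,1)$, and $A$ is a constant with $1-A\asymp\epsilon$. Let $C_l$ be the number of $l$-cycles of a uniform permutation of $\lfloor p/2\rfloor$ elements. The joint factorial moments of the $C_l$ are at most those of independent Poisson variables with means $1/l$. The formula for $\mathcal K$ therefore gives
\[
1+\chi^2=\E\prod_l(1-\epsilon^{2l})^{-nC_l}\le\exp\sum_l\frac{(1-\epsilon^{2l})^{-n}-1}l\le e^{Cn\epsilon^2}.
\]
For small $c$, this proves $\R\ge cn^{-1/2}$.

\paragraph{The priors for $2\le k\le k_0$.}
We may assume that $\min\{\theta_k,\delta_0,1\}^{k/2}\ge n^{-1/2}$. Then $\theta_k\ge n^{-1/2}$, which implies $s\ge\log^2p$. Choose $c_1$ small, and then $c_2$ small in terms of $c_1$. Put
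\[
s_*=c_1\min\{s,p^{(1-1/k)/2}\},\quad\delta^2=c_2\min\{\theta_k,\delta_0,1\},\quad\epsilon=\frac\delta{s_*},\quad L_*=\frac{p^{1-1/k}}{s_*^2}.
\]
Considering separately the cases $s^2\ge p^{1-1/k}$ and $s^2<p^{1-1/k}$, we find
\begin{equation}\label{eq:eps}
L_*\ge c_1^{-2},\qquad n\epsilon^2\le c_2c_1^{-2}\log L_* .
\end{equation}

Let $d_1=\lfloor(k-1)/2\rfloor$ and $d=\lceil(k-1)/2\rceil$. Give asset $j$ the labels $\xi_{j0}=1$ and $\xi_{j1},\dots,\xi_{jd}$, the latter independent and uniform on $[-\sqrt3,\sqrt3]$. Let $V=p^{-1/2}(\xi_{j\alpha})$. Its first column is $u$, and $\E\|V'V-I\|\le Cp^{-1/2}$. Let $J$ be the adjacency matrix of the path on $\{0,\dots,d\}$. For $t\in[0,1]$, define
\[
M=M_t=c_3\delta\{J+t(e_{d_1}e_d'+e_de_{d_1}')\},\qquad Z=VMV',
\]
where $c_3=c_3(k)$ is small enough that $|Z_{ja}|\le\delta/p$. The matrix $M$ is tridiagonal.

Given $V$, let $W^1$ be the Poisson matrix with intensity $(\delta/p\mp Z_{ja})/(4\epsilon)$ at $(j,a,\pm\epsilon)$. Then $\E[W^1\mid V]=-Z$. Take $h=C\delta^2/p$, which is allowed in Lemma \ref{l:hide}, and put
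\[
\Omega=I+W_0+W^1+Z,
\]
with $W_0$ independent of $(V,W^1)$. When $Z=0$, the law of $\Omega$ is invariant under permutations and sign changes of the coordinates. In that case $\E\Omega^{-1}=\tau I$ for a constant $\tau\in[1/2,2]$. Define
\[
H=V\{M-M(I+\tau M)^{-1}\}V',\qquad\Theta_t=I+W^1+W_H ,
\]
where $W_H$ and $W^1$ are independent given $V$. Note that $|H_{ja}|\le h$. Our two priors are the laws of $\Theta_0$ and $\Theta_1$.

\paragraph{Step 1: separation.}
Given $V$, the variable $u'\Theta_tu$ has mean $1+u'(H-Z)u$ and variance $O(1/p)$. Hence
\[
A=a_t+O_p(p^{-1/2}),\qquad a_t=1-[M_t(I+\tau M_t)^{-1}]_{00}.
\]
With $B=(I+\tau M_t)^{-1}$, we have $\dot a_t=-2c_3\delta B_{0d_1}B_{0d}$. Because $M$ is tridiagonal,
\[
B_{0\alpha}=(-\tau)^\alpha M_{01}M_{12}\cdots M_{\alpha-1,\alpha}\,(1+O(\delta)).
\]
So $\dot a_t$ has constant sign and is of order $\delta^k$. Thus $|a_1-a_0|\asymp\delta^k$, which is of larger order than $p^{-1/2}$.

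\paragraph{Step 2: a change of model.}
We claim that $\E G(\Theta_t,0)=\E G(\Omega,Z)+o(1)$. By Lemma \ref{l:hide}, applied given $V$, we may replace $\Theta_t$ with
\[
I+W^1+W_0+H=\Omega-VM(I+\tau M)^{-1}V'.
\]
Put $\Gamma=V'\Omega^{-1}V$. The Woodbury formula gives
\[
\Sigma(\Omega,Z)^{-1}=\Omega-VM(I+\Gamma M)^{-1}V'.
\]
These two precision matrices differ by at most $C\|\Gamma-\tau I\|$ in Frobenius norm. By Pinsker's inequality, the powers differ by at most $C\sqrt n\,\|\Gamma-\tau I\|$.

To bound this, condition on $V$ and let $f(\Omega)$ be an entry of $\Gamma$. The entries of $\Omega^{-1}V$ are $O(p^{-1/2})$. So the first and third derivatives of $f$ in any direction $E_{ja}$ are $O(1/p)$. The second formula in \eqref{eq:poi} gives $\Var(f\mid V)=O(1/p)$.

Next, replace $Z$ by $\vartheta Z$ in the definition of $\Omega$, including in the law of $W^1$. By the first formula in \eqref{eq:poi},
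\[
\frac d{d\vartheta}\E[f\mid V]=\frac12\sum_{j,a}Z_{ja}\E[(\partial^\Omega_{ja}-\mathsf D_{ja})f\mid V]=O\Big(p^2\cdot\frac\delta p\cdot\frac{\epsilon^2}p\Big)=O(\epsilon^2).
\]
At $\vartheta=0$ we have $\E[\Gamma\mid V]=\tau V'V$. Therefore $\E\|\Gamma-\tau I\|\le C(p^{-1/2}+\epsilon^2)=o(n^{-1/2})$, which proves the claim.

\paragraph{Step 3: integration by parts.}
The function $\E[G(\Omega,Z)\mid V]$ depends on $(V,t)$ only through $Z$. This dependence enters through the second argument, the shift in $\Omega$, and the law of $W^1$. By \eqref{eq:poi}, the derivative in the direction $E_{ja}$ is $\E[\cO_{ja}G\mid V]$. The same rule applies when $G$ is replaced by $\cO_{\pi_1}\cdots\cO_{\pi_\ell}G$.

The uniform labels satisfy Stein's identity $\E\xi f(\xi)=\E\chi(\xi)f'(\xi)$, with $\chi(\xi)=(3-\xi^2)/2$. Call the following expression, for any $\alpha_1,\dots,\alpha_{\ell-1}$, a \emph{chain} of length $\ell$ with ends $(\alpha,\beta)$:
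\[
T_\ell(\alpha,\beta)=p^{-\ell}\sum_{j_0,\dots,j_\ell}\E\Big[\xi_{j_0\alpha}\,\xi_{j_\ell\beta}\prod_{i=1}^{\ell-1}\chi(\xi_{j_i\alpha_i})\ \cO_{j_0j_1}\cdots\cO_{j_{\ell-1}j_\ell}G\Big].
\]
Reversing the indices exchanges the two ends. We have
\[
\frac d{dt}\E G(\Omega,Z)=c_3\delta\,T_1(d_1,d).
\]
If $\alpha\ge1$, apply Stein's identity to $\xi_{j_0\alpha}$. Since
\[
\frac{\partial Z}{\partial\xi_{j_0\alpha}}=\frac1p\sum_j\sum_{\alpha'}M_{\alpha\alpha'}\xi_{j\alpha'}E_{jj_0},
\]
we obtain
\begin{equation}\label{eq:rec}
T_\ell(\alpha,\beta)=\sum_{|\alpha'-\alpha|\le1}M_{\alpha\alpha'}T_{\ell+1}(\alpha',\beta)+\text{closed terms}.
\end{equation}
A closed term arises when the derivative falls on another label factor. This forces $j_0=j_i$ for some $i\ge1$. So a closed term is $p^{-\ell}$ times a sum with bounded coefficients, $\ell$ pairs and only $\ell$ indices.

We start from $d_1+d=k-1$, and each use of \eqref{eq:rec} lowers $\alpha+\beta$ by at most one. Every chain of length $\ell<k$ that we meet therefore has a nonzero end, and we can continue until $\ell=k$. Each step gains a factor $O(\delta)$.

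Suppose that $p\le n^2$. Apply Lemma \ref{l:O} with $v=k+1$ to the final chains, and with $v=\ell$ to the closed terms. Since $\delta/\epsilon=s_*$,
\[
\Big|\frac d{dt}\E G(\Omega,Z)\Big|\le Ce^{Cn\epsilon^2}\Big\{s_*^kp^{(1-k)/2}+\sum_{\ell=1}^{k-1}\Big(\frac{s_*}{\sqrt p}\Big)^\ell\Big\}\le Ce^{Cn\epsilon^2}L_*^{-1/2}.
\]
By \eqref{eq:eps}, this is at most $CL_*^{-1/4}\le1/8$.

If $p>n^2$, then $k=k_0=2$. We integrate by parts once, and no closed term arises, because the other end carries the constant label. The second part of Lemma \ref{l:O} adds $C\delta^2n\epsilon^2=Cn\delta^4/s_*^2$ to the bound. Since $n\delta^4\le c_2^2\min\{s^2,\sqrt p\}$, the addition is at most $Cc_2^2/c_1^2\le1/8$.

In both cases, Steps 2 and 3 show that the average power differs by at most $1/4+o(1)$ between the two priors. Step 1 now gives $\R\ge c\delta^k$. \qed

\subsection{Proofs of Theorem \ref{t4}, Corollary \ref{c1} and Theorem \ref{t5}}

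\begin{proof}[Proof of Theorem \ref{t4}]
Part (iii) is \eqref{eq:b} together with the lower bound just proved.

In part (i), the condition on $s$ gives $\theta_k\le\delta_1^2\le\delta_0\le1$ for $k\ge2$. So the lower bound follows from (iii), and the upper bound was proved in paragraph (c).

In part (ii), we may assume $\delta_0\le1$, because $\R$ is nondecreasing in $s$ and at most one. Then $\theta_2\asymp\delta_1^2$, and (iii) gives the lower bound. If $\delta_1^2\le\delta_0$, the upper bound is \eqref{eq:a} with $K=1$. Otherwise $\delta_0>1/(\log n\log p)\ge n^{-1/4}$, and it is \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For (i), we argue along subsequences. If $s^2/(n\log n)\to0$, apply \eqref{eq:b}. If $\log(p/n)/\log n\to0$, then $b_K\to0$ for each fixed $K$, and we let $K\to\infty$ in \eqref{eq:dense}. If both ratios stay above some $\gamma>0$, then $\delta_0\ge\sqrt\gamma$ and $\theta_{k_0}\ge(s^2/n)\log(1+n/s^2)\ge\log2$. Theorem \ref{t4}(iii) then gives $\R\ge c$.

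For (ii), sufficiency is \eqref{eq:a} with $K=1$. Conversely, suppose that $s^2\log p/\sqrt n\to\infty$ along a subsequence. This remains true when $s$ is replaced by $\min\{s,\lfloor n^{1/4}\rfloor\}$. After that replacement $\theta_2\asymp\delta_1^2$ and $\delta_1^2\le\delta_0\le1$, so Theorem \ref{t4}(iii) gives $\sqrt n\,\R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\delta=c\min\{\delta_0,1\}$, $H=\delta uu'$ and $h=\delta/p$. Under the first prior, the returns are Gaussian with precision matrix $I+W_H$. Then $A=1+\delta+O_p(p^{-1/2})$.

Under the second prior, put $\Theta=I+W_0$, so that $A=1+O_p(p^{-1/2})$, and let
\[
r_t=g_t+\iota_t\Big(\frac{\delta}{1+\delta u'\Theta^{-1}u}\Big)^{1/2}\Theta^{-1}u,\qquad g_t\sim N(0,(\Theta+H)^{-1}).
\]
Here the $\iota_t$ are independent of each other and of the $g_t$. They equal $\pm\sqrt p$ with probability $1/(2p)$ each, and zero otherwise. By the Sherman--Morrison formula, $r_t$ has covariance matrix $\Theta^{-1}$. The second summand adds a bounded amount to each $r_{tj}$ and to each $\eta_{tj}=(\Theta r_t)_j/\Theta_{jj}$. So Assumption 3 holds with fixed constants.

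With probability at least $1-n/p$, every $\iota_t$ is zero. By Lemma \ref{l:hide}, the two laws of the sample are therefore within $o(1)$ in total variation. Since $\delta\sqrt p\to\infty$, the minimax risk is at least $c\delta$.
\end{proof}

\end{document}
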